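\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[A short proof of the delay approximation to SVRG-LD]
{A short proof of the delay equation approximation to stochastic variance reduced gradient Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

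\begin{abstract}
Chen, Lu and Xu bounded, uniformly in time, the Wasserstein-1 distance between stochastic variance reduced gradient Langevin dynamics and a stochastic delay differential equation. We give a short proof of a stronger bound under weaker assumptions. Both processes are compared with one Langevin diffusion, and no Malliavin calculus is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider the problem of minimizing an average
\[
P(\omega)=\frac1n\sum_{i=1}^n\psi_i(\omega),\qquad \omega\in\R^d,
\]
of differentiable functions. The stochastic variance reduced gradient Langevin dynamics (SVRG-LD) of Dubey et al.\ \cite{DRW} adds Gaussian noise to the SVRG algorithm of \cite{JZ}. Fix a step size $\eta>0$, a noise level $\delta>0$ and an epoch length $m\ge1$, and let $k^*=m\lfloor k/m\rfloor$ be the start of the epoch containing step $k$. With mini-batches of size one, the algorithm is
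\begin{equation}\label{e:alg}
\omega_{k+1}=\omega_k-\eta\big[\nabla\psi_{i_k}(\omega_k)-\nabla\psi_{i_k}(\omega_{k^*})+\nabla P(\omega_{k^*})\big]+\sqrt{\eta\delta}\,\varepsilon_k,\qquad k\ge0.
\end{equation}
Here $i_k$ is uniform on $\{1,\dots,n\}$, $\varepsilon_k\sim\mathcal N(0,I_d)$, and these variables and $\omega_0$ are independent. The outputs are $\tilde\omega_s=\omega_{sm}$.

Chen, Lu and Xu \cite{CLX} showed that the law of $\tilde\omega_s$ stays close, for all $s$, to that of the solution of a stochastic delay differential equation (SDDE). The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Literature review}
Diffusion approximations of stochastic gradient algorithms were developed in \cite{LTE}, and a delay equation was proposed as a model for SVRG in \cite{OL}. The proof in \cite{CLX} applies the Markovian Lindeberg principle of \cite{CSX} twice, within epochs and across epochs. It requires three derivatives of a semigroup with state-dependent noise, acting on a Lipschitz function, and these are estimated by a long Malliavin calculus computation. We know of no other proof. Zhang, Tian and Ding \cite{ZTD} recently used the same two-level scheme for $\delta=0$ without Malliavin calculus, but their result is for a finite time horizon and test functions with two bounded derivatives.

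Another line of work compares stochastic gradient Langevin dynamics with the ordinary Langevin diffusion or its invariant law \cite{CMRSZ,DNR,LW,PW}. In \cite{DNR,PW} the gradient noise is absorbed into the injected Gaussian noise. The theorem of \cite{CLX} allows $\delta=\eta$, where the two noises have the same size and the covariance of the gradient noise has to be retained.

\subsection{Contributions and methods}
Theorem \ref{main} below implies the main theorem of \cite{CLX} in its whole range of parameters. It removes the logarithmic factor, the lower bounds on $m$, and all assumptions on the derivatives of the diffusion coefficient. The proof rests on two observations.

The first is a dichotomy in the constant $K$ of Assumption \ref{a2}. If $K$ is below a threshold $K_0$, then $P$ is strongly convex. If $K>K_0$, the bound to be proved contains a factor exponential in $1/\delta$, and a crude comparison of order $\sqrt\eta$ with the Langevin diffusion is enough.

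The second settles the convex case. We set aside a part of the injected noise, of variance $\eta/2$ per unit time, and linearize both processes around the Langevin diffusion driven by the rest. Given this diffusion, the two linearizations are sums of \emph{independent} vectors with the same covariances, so the delay plays no further role. The noise set aside smooths the test function, and Lindeberg's classical argument \cite{Lin} finishes the proof.

The individual tools are known. Linearization is standard in stochastic approximation, where it is usually done around the minimizer; see \cite{PJ} and, for Wasserstein bounds, \cite{KoS}. Avoiding the square root of the covariance by a larger driving noise is the idea behind the stochastic modified flows of \cite{GKK}. For $K>K_0$ we restart the diffusion on blocks of unit length as in \cite{CMRSZ}, and use reflection coupling \cite{LR} with a concave distance as in \cite{Ebe}. Every estimate is proved below; only textbook stochastic calculus is quoted.

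\subsection{Assumptions}
Let $I$ be uniform on $\{1,\dots,n\}$. The following inequalities are required for all $x,y\in\R^d$.

\begin{assumption}\label{a1}
For some $L>0$, $\ \E|\nabla\psi_I(x)-\nabla\psi_I(y)|^4\le L^4|x-y|^4$.
\end{assumption}

\begin{assumption}\label{a2}
For some $\gamma>0$ and $K\ge0$,
\[
\langle x-y,\nabla P(x)-\nabla P(y)\rangle\ge\gamma|x-y|^2-K.
\]
\end{assumption}

\begin{assumption}\label{a3}
$P\in\mathcal C^2$ and, for some $A_1\ge0$, $\ \|\nabla^2P(x)-\nabla^2P(y)\|_{\rm op}\le A_1|x-y|$.
\end{assumption}

The first two are Assumptions 1.2 and 1.5 of \cite{CLX}. They imply that $\nabla P$ is $L$-Lipschitz and that $\gamma\le L$. The third follows from the first inequality of \cite[Assumption 2.1]{CLX}. The rest of that assumption, which involves further constants $A_2,\dots,A_5$, is not used.

\subsection{Notations}
We write $\|V\|_p=(\E|V|^p)^{1/p}$, and $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm. With $\Lip(1)$ the class of $1$-Lipschitz functions on $\R^d$,
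\[
W_1(\Law(V),\Law(V'))=\sup_{h\in\Lip(1)}|\E h(V)-\E h(V')|.
\]
We put $F(x)=x-\eta\nabla P(x)$ and $S_l(q)=\sum_{i=0}^{l-1}q^i$. The letter $C$ denotes constants depending only on $A_1,\gamma,d,|\nabla P(0)|$ and $L$.

\medskip
Section \ref{s:main} states the results and Section \ref{s:proof} proves them. Section \ref{s:concl} concludes. Four elementary lemmas are proved in Appendix \ref{s:app}.

\section{Motivation and main result}\label{s:main}

Let $\Sigma(x,y)$ be the covariance matrix of $\nabla\psi_I(x)-\nabla\psi_I(y)$. Given the past, a step of \eqref{e:alg} has mean $-\eta\nabla P(\omega_k)$ and covariance $\eta^2\Sigma(\omega_k,\omega_{k^*})+\eta\delta I_d$. The SDDE of \cite{CLX} is built on these two moments: $X_0=\omega_0$ and, for $k\eta\le t\le(k+1)\eta$,
\begin{equation}\label{e:sdde}
\dif X_t=-\nabla P(X_t)\,\dif t+\big(\eta\Sigma(X_t,X_{k^*\eta})+\delta I_d\big)^{1/2}\,\dif \bar B_t,
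\end{equation}
where $\bar B$ is a standard Brownian motion independent of $\omega_0$. Define
\[
K_0=\frac{\gamma^3}{16(1+A_1)^2},\qquad
\lambda=\frac\gamma4\exp\Big\{-\frac{2K(L+3\gamma/4)}{\gamma\delta}\Big\}.
\]

\begin{theorem}\label{main}
Let Assumptions \ref{a1}--\ref{a3} hold, and let $\E|\omega_0|^4<\infty$, $0<\eta\le\delta\le1$ and $\eta\le\gamma/(96L^2)$. Then for all $m\ge1$ and $N\ge0$,
\[
W_1\big(\Law(X_{N\eta}),\Law(\omega_N)\big)\le C\Lambda\,\big(1+K^2+\E|\omega_0|^4\big)^{3/4}(\eta\delta)^{1/2},
\]
where $\Lambda=1$ if $K\le K_0$, and $\Lambda=\lambda^{-1}$ if $K>K_0$.
\end{theorem}

The next statement is \cite[Theorem 2.5]{CLX}, with some of its hypotheses dropped.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, suppose that
\[
a=e^{\frac{2K(L+3\gamma/4)}{\gamma\delta}-\lambda m\eta}<1,\qquad \rho=(1-\gamma\eta)^m+\tfrac12<1,
\]
and put $\tilde X_s=X_{sm\eta}$. Then for every $s\ge0$,
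\begin{multline*}
W_1\big(\Law(\tilde X_s),\Law(\tilde\omega_s)\big)\\
\le\frac{C}{1-a}\Big(\E|\tilde\omega_0|^4+\frac{1+K^2}{1-\rho}\Big)^{7/4}
\Big(1+|\ln\eta|+\frac{\delta}{\eta^{1/4}}+\lambda^{-2}e^\lambda\Big)(\eta\delta)^{1/2}.
\end{multline*}
\end{corollary}

\section{The proof of Theorem \ref{main}}\label{s:proof}

In Subsection \ref{ss:coupling} we couple the algorithm and the SDDE with one Langevin diffusion. Subsections \ref{ss:small} and \ref{ss:large} treat $K\le K_0$ and $K>K_0$. The hypotheses of Theorem \ref{main} are in force throughout; note that $\gamma\eta\le L\eta\le1/96$.

\subsection{Comparison with a Langevin diffusion}\label{ss:coupling}

\begin{lemma}\label{l:convex}
If $K\le K_0$, then $\nabla^2P\ge\frac\gamma2I_d$. Hence the symmetric matrix $\nabla F(x)$ has its eigenvalues in $[1-L\eta,\,1-\gamma\eta/2]$ for every $x$.
\end{lemma}

\begin{proof}
For $|v|=1$ and $r>0$, Assumptions \ref{a2} and \ref{a3} give
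\[
\gamma r^2-K\le\langle rv,\nabla P(x+rv)-\nabla P(x)\rangle\le r^2\langle v,\nabla^2P(x)v\rangle+\tfrac12A_1r^3.
\]
Take $r=\gamma/(2+2A_1)$. Then both $K$ and $\frac12A_1r^3$ are at most $\gamma r^2/4$.
\end{proof}

Put $g_i=\nabla P-\nabla\psi_i$, and let $\sigma(x,y)$ be the $d\times n$ matrix with columns $n^{-1/2}(g_i(x)-g_i(y))$. Then $\sigma\sigma^{\rm T}=\Sigma$, and
\begin{equation}\label{e:sigma}
\|\sigma(x,y)\|_{\rm HS}\le L|x-y|,\qquad \sigma(x,y)-\sigma(x',y')=\sigma(x,x')-\sigma(y,y').
\end{equation}
Take independent Brownian motions $B,B'$ in $\R^d$ and $B''$ in $\R^n$, independent of $\omega_0$ and $(i_k)$. Let $\Delta_k$ denote the increment over $[k\eta,(k+1)\eta]$, and let $\F_k$ be generated by $\omega_0,i_0,\dots,i_{k-1}$ and the Brownian motions up to time $k\eta$. Set
\[
\delta'=\delta-\eta/2\ge\delta/2,\qquad G_k=(2\eta)^{-1/2}\Delta_kB'\sim\mathcal N(0,\tfrac12I_d).
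\]
We realize \eqref{e:alg} with $\sqrt{\eta\delta}\,\varepsilon_k=\sqrt{\delta'}\Delta_kB+\eta G_k$, and \eqref{e:sdde} as
\begin{equation}\label{e:X}
\dif X_t=-\nabla P(X_t)\,\dif t+\sqrt{\delta'}\,\dif B_t+\sqrt{\eta/2}\,\dif B'_t+\sqrt\eta\,\sigma(X_t,X_{k^*\eta})\,\dif B''_t.
\end{equation}
This does not change the law of $X$. Indeed, on each epoch, given its starting point, \eqref{e:sdde} and \eqref{e:X} have the same generator. The associated martingale problem has a unique solution because the coefficients of \eqref{e:X} are globally Lipschitz \cite[Sections 5.2--5.4]{KS}.

To treat the two processes together, let $(Z_k,\zeta_k)$ stand for either of the pairs
\[
\big(\omega_k,\ \sqrt n\,\mathbf e_{i_k}\big),\qquad \big(X_{k\eta},\ \eta^{-1/2}\Delta_kB''\big),
\]
where $(\mathbf e_i)$ is the standard basis of $\R^n$. For the first pair, \eqref{e:alg} reads
\begin{equation}\label{e:alg2}
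\omega_{k+1}=F(\omega_k)+\eta\,\sigma(\omega_k,\omega_{k^*})\zeta_k+\sqrt{\eta\delta}\,\varepsilon_k.
\end{equation}
For both pairs, $\zeta_k$ is independent of $\F_k$ and
\begin{equation}\label{e:noise}
\E[\sigma(x,y)\zeta_k]=0,\qquad {\rm Cov}[\sigma(x,y)\zeta_k]=\Sigma(x,y),\qquad \|\sigma(x,y)\zeta_k\|_4\le2L|x-y|.
\end{equation}
The last bound follows from Assumption \ref{a1} for the first pair. For the second, use \eqref{e:sigma} and the inequality $\|V\|_4\le3^{1/4}\|V\|_2$ for centered Gaussian $V$.

Our reference process is the Langevin diffusion
\begin{equation}\label{e:Y}
\dif Y_t=-\nabla P(Y_t)\,\dif t+\sqrt{\delta'}\,\dif B_t.
\end{equation}
Let $(Y^j_t)_{t\ge j\eta}$ be its solution started from $Z_j$ at time $j\eta$, and write $y^j_k=Y^j_{k\eta}$. The sequence $y_k:=y^0_k$ depends only on $(\omega_0,B)$, so it is the same for both pairs.

We need a moment bound and a discrete Gronwall inequality, both proved in Appendix \ref{s:app}.

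\begin{lemma}\label{l:moment}
Let $M=C_0(1+K^2+\E|\omega_0|^4)^{1/4}$, where $C_0>1$ is large enough in terms of $\gamma,d,|\nabla P(0)|$ and $L$. Then $\|\omega_k\|_4$, $\|X_t\|_4$ and $\|Y^j_t\|_4$ are less than $M$ at all times.
\end{lemma}

\begin{lemma}\label{l:gronwall}
Let $p\in\{2,4\}$, $e_j=0$ and $e_{k+1}=b_k+\eta\xi_k+\eta r_k$ for $k\ge j$. Suppose that $b_k$ is $\F_k$-measurable, $|b_k|\le q|e_k|$, $\E[\xi_k|\F_k]=0$, $\|\xi_k\|_p\le\alpha$ and $\|r_k\|_p\le\beta$. Then
\[
\|e_{j+l}\|_p\le2\alpha\eta\,S_l(q^2)^{1/2}+\beta\eta\,S_l(q),\qquad l\ge0.
\]
In particular, $\|e_{j+l}\|_p\le C(\alpha\sqrt\eta+\beta)$ if $q=1-\gamma\eta/2$, or if $q=1+L\eta$ and $l\eta\le2$.
\end{lemma}

\begin{lemma}\label{l:strong}
Fix $j\ge0$ and let $e_k=Z_k-y^j_k$ for $k\ge j$. Then
\begin{equation}\label{e:rec}
e_{k+1}=F(Z_k)-F(y^j_k)+\eta\big[\sigma(Z_k,Z_{k^*})\zeta_k+G_k\big]+\eta r_k,\qquad \|r_k\|_4\le CM\sqrt{\eta\delta}.
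\end{equation}
Moreover, $\|e_k\|_4\le CM\sqrt\eta$ whenever $(k-j)\eta\le2$. If $K\le K_0$, this holds for all $k\ge j$.
\end{lemma}

\begin{proof}
Subtract \eqref{e:Y} from \eqref{e:alg2} or \eqref{e:X}. With all integrals over $[k\eta,(k+1)\eta]$, the identity in \eqref{e:rec} holds for the algorithm with $\eta r_k=\int[\nabla P(Y^j_t)-\nabla P(Y^j_{k\eta})]\,\dif t$. For the SDDE, by \eqref{e:sigma}, $\eta r_k$ has the additional terms
\[
-\int[\nabla P(X_t)-\nabla P(X_{k\eta})]\,\dif t+\sqrt\eta\int\sigma(X_t,X_{k\eta})\,\dif B''_t.
\]
On this interval, Lemma \ref{l:moment} and the Burkholder--Davis--Gundy inequality give
\begin{equation}\label{e:incr}
\|X_t-X_{k\eta}\|_4+\|Y^j_t-Y^j_{k\eta}\|_4\le C(M\eta+\sqrt{\eta\delta})\le CM\sqrt{\eta\delta}.
\end{equation}
Since $\nabla P$ and $\sigma$ are Lipschitz, each of the three terms has $L^4$ norm at most $C\eta M\sqrt{\eta\delta}$, which proves \eqref{e:rec}. Now apply Lemma \ref{l:gronwall} with $p=4$, $\alpha=CM$ and $\beta=CM\sqrt{\eta\delta}$. The map $F$ is always $(1+L\eta)$-Lipschitz, and it is $(1-\gamma\eta/2)$-Lipschitz if $K\le K_0$.
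\end{proof}

\subsection{Approximation for small $K$}\label{ss:small}

We use the following form of Lindeberg's argument, proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:lindeberg}
Let $\Gamma$ and $V_k,V'_k$, $0\le k<N$, be independent vectors in $\R^d$. Suppose that $\Gamma$ is Gaussian with covariance at least $\tau^2I_d$, $\tau>0$, and that $V_k$ and $V_k'$ are centered with equal covariances. Then for $h\in\Lip(1)$,
\[
\Big|\E h\Big(\Gamma+\sum_kV_k\Big)-\E h\Big(\Gamma+\sum_kV'_k\Big)\Big|\le\frac1{3\tau^2}\sum_k\big(\E|V_k|^3+\E|V'_k|^3\big).
\]
\end{lemma}

\begin{proposition}\label{p:small}
If $K\le K_0$, then $W_1(\Law(X_{N\eta}),\Law(\omega_N))\le CM^3\sqrt{\eta\delta}$ for all $N\ge1$.
\end{proposition}

\begin{proof}
Let $q=1-\gamma\eta/2$, $J_k=\nabla F(y_k)$ and $e_k=Z_k-y_k$.

\emph{Step 1: linearization.} Define $U_0=0$ and
\[
U_{k+1}=J_kU_k+\eta\big[\sigma(y_k,y_{k^*})\zeta_k+G_k\big].
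\]
By Assumption \ref{a3}, $F(Z_k)-F(y_k)=J_ke_k+\eta r'_k$ with $|r'_k|\le\frac12A_1|e_k|^2$. By \eqref{e:rec} and \eqref{e:sigma}, the difference $w_k=e_k-U_k$ satisfies $w_0=0$ and
\[
w_{k+1}=J_kw_k+\eta\big[\sigma(Z_k,y_k)\zeta_k-\sigma(Z_{k^*},y_{k^*})\zeta_k\big]+\eta(r_k+r'_k).
\]
By \eqref{e:noise} and Lemma \ref{l:strong}, the bracket is centered given $\F_k$ and has $L^2$ norm at most $CM\sqrt\eta$. Also $\|r'_k\|_2\le\frac12A_1\|e_k\|_4^2\le CM^2\eta$. Lemma \ref{l:gronwall} with $p=2$, together with $\eta\le\delta$, yields
\begin{equation}\label{e:lin}
\|Z_N-y_N-U_N\|_2\le CM^2\sqrt{\eta\delta}.
\end{equation}

\emph{Step 2: conditioning.} Let $\Phi_k=J_{N-1}\cdots J_{k+1}$, with $\Phi_{N-1}=I_d$. Then
\[
y_N+U_N=\Gamma+\sum_{k<N}\eta\,\Phi_k\sigma(y_k,y_{k^*})\zeta_k,\qquad \Gamma=y_N+\eta\sum_{k<N}\Phi_kG_k.
\]
The vector $\Gamma$ is the same for both pairs. Denote $\eta\,\Phi_k\sigma(y_k,y_{k^*})\zeta_k$ by $V_k$ for the algorithm and by $V'_k$ for the SDDE.

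Condition on $(\omega_0,B)$. This fixes all $y_k$ and $\Phi_k$, and leaves the joint law of $(i_k),B',B''$ unchanged. Thus $\Gamma$ and all $V_k,V'_k$ are conditionally independent. By \eqref{e:noise}, $V_k$ and $V'_k$ are conditionally centered with equal covariances. By Lemma \ref{l:convex}, the singular values of $\Phi_k$ lie between $(1-L\eta)^{N-1-k}$ and $q^{N-1-k}$. Hence $\Gamma$ is conditionally Gaussian with covariance at least $\tau^2I_d$, where
\[
\tau^2=\frac{\eta^2}2S_N\big((1-L\eta)^2\big)\ge\frac{\eta^2}4\min\Big\{N,\frac1{4L\eta}\Big\}.
\]
Here we used $(1-L\eta)^{2i}\ge1-2iL\eta\ge\frac12$ for $i\le1/(4L\eta)$. By \eqref{e:noise} and Lemma \ref{l:moment}, the unconditional third moments satisfy
\[
\sum_{k<N}\big(\E|V_k|^3+\E|V'_k|^3\big)\le2(4LM\eta)^3S_N(q^3)\le CM^3\eta^3\min\Big\{N,\frac2{\gamma\eta}\Big\}.
\]
The second minimum is at most $8L/\gamma$ times the first. Applying Lemma \ref{l:lindeberg} conditionally and taking expectations, we obtain
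\begin{equation}\label{e:clt}
W_1\Big(\Law\Big(\Gamma+\sum_kV_k\Big),\Law\Big(\Gamma+\sum_kV'_k\Big)\Big)\le CM^3\eta.
\end{equation}
Combine this with \eqref{e:lin} for each of the two pairs.
\end{proof}

\begin{remark}\label{r:sharp}
The same proof gives the bound $CM^3\eta$. Taylor's formula for $\nabla P$ and \eqref{e:incr} show that $\|\E[r_k|\F_k]\|_2\le CM^2\eta$, because the stochastic integrals have conditional mean zero. Moving $r_k-\E[r_k|\F_k]$ into the bracket in Step 1 then improves \eqref{e:lin} to $CM^2\eta$. The order $\eta$ is optimal. For $n=d=1$, $P(x)=x^2/2$, $\omega_0=1$ and $\eta=1/N$, the two means differ by $e^{-1}-(1-\eta)^{1/\eta}\sim\eta/(2e)$.
\end{remark}

\subsection{Approximation for large $K$}\label{ss:large}

The next lemma is a simple version of Eberle's contraction estimate \cite{Ebe}. Since the constant matters, we prove it in Appendix \ref{s:app}.

\begin{lemma}\label{l:contract}
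Let $c=\exp\{-K(L+\gamma/2)/(\gamma\delta)\}$, let $h\in\Lip(1)$, and put $u_t(x)=\E[h(Y_t)|Y_0=x]$ for the diffusion \eqref{e:Y}. Then $u_t$ is Lipschitz with constant at most $c^{-1}e^{-\gamma ct/2}$.
\end{lemma}

\begin{proposition}\label{p:large}
If $K>K_0$, then $W_1(\Law(X_{N\eta}),\Law(\omega_N))\le CM\lambda^{-1}\sqrt{\eta\delta}$ for all $N\ge1$.
\end{proposition}

\begin{proof}
Choose an integer $\ell$ with $1\le\ell\eta\le2$, and put $k_i=\max\{N-i\ell,0\}$ for $i\ge0$. Let $h\in\Lip(1)$. Since $y^N_N=Z_N$ and $y^0_N=y_N$, the Markov property of \eqref{e:Y} gives
\begin{align*}
\E h(Z_N)-\E h(y_N)&=\sum_{i:\,k_i>0}\E\big[h(y^{k_i}_N)-h(y^{k_{i+1}}_N)\big]\\
&=\sum_{i:\,k_i>0}\E\big[u_{i\ell\eta}(Z_{k_i})-u_{i\ell\eta}(y^{k_{i+1}}_{k_i})\big].
\end{align*}
By Lemmas \ref{l:strong} and \ref{l:contract},
\[
W_1(\Law(Z_N),\Law(y_N))\le CM\sqrt\eta\,\sum_{i\ge0}c^{-1}e^{-\gamma ci/2}\le CMc^{-2}\sqrt\eta.
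\]
This holds for both pairs, with the same $y_N$. Finally, $e^{-x}\le1/x$ for $x>0$, so
\[
c^{-2}=\frac\gamma4\,\lambda^{-1}e^{-K/(2\delta)}\le\frac\gamma4\,\lambda^{-1}\Big(\frac\delta{K_0}\Big)^{1/2}.
\]
The triangle inequality completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The case $N=0$ is trivial. For $N\ge1$, combine Propositions \ref{p:small} and \ref{p:large}, using $M\le M^3$ and the definition of $M$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Take $N=sm$ in Theorem \ref{main}. We have $\Lambda\le1+\lambda^{-2}e^\lambda$. Since $a,\rho\in(0,1)$, we also have $1\le(1-a)^{-1}$ and
\[
1\le1+K^2+\E|\omega_0|^4\le\E|\tilde\omega_0|^4+\frac{1+K^2}{1-\rho}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{s:concl}

The approximation theorem of \cite{CLX} can be proved without any regularity or contraction estimate for the SDDE. The delay enters the argument only through the inequality $k^*\le k$, which is why the bound does not depend on $m$. For $K\le K_0$ the error has the optimal order $\eta$, uniformly in time and in $\delta\in[\eta,1]$. For $K>K_0$ the bound still grows exponentially in $1/\delta$, as it does in \cite{CLX}, and we make no claim that it is sharp.

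\appendix
\section{Proof of Lemmas in Section \ref{s:proof}}\label{s:app}

The first two proofs use a familiar smoothness property of $L^p$ (compare \cite{RX}): if $\E[V|U]=0$, then
\begin{equation}\label{e:smooth}
\|U+V\|_p^2\le\|U\|_p^2+4\|V\|_p^2,\qquad p\in\{2,4\}.
\end{equation}
For $p=2$ this follows from orthogonality. For $p=4$, let $u=\|U\|_4$ and $v=\|V\|_4$, and expand $|U+V|^4$. The term $4|U|^2\langle U,V\rangle$ has mean zero, so H\"older's inequality gives
\[
\E|U+V|^4\le u^4+6u^2v^2+4uv^3+v^4\le u^4+8u^2v^2+3v^4\le(u^2+4v^2)^2.
\]

\subsection{Proof of Lemma \ref{l:moment}}
In this proof $C$ does not depend on $C_0$ or $A_1$. Assumption \ref{a2} and Young's inequality give $\langle x,\nabla P(x)\rangle\ge\frac34\gamma|x|^2-C(1+K)$. Since $|\nabla P(x)|^2\le2L^2|x|^2+C$ and $96L^2\eta\le\gamma$, it follows that
\[
|F(x)|^2\le(1-\gamma\eta)|x|^2+C(1+K)\eta.
\]
Suppose that $\|\omega_l\|_4<M$ for all $l\le k$, as is the case for $k=0$. Apply \eqref{e:smooth} to each of the two noise terms in \eqref{e:alg2} and use \eqref{e:noise}:
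\begin{align*}
\|\omega_{k+1}\|_4^2&\le(1-\gamma\eta)M^2+4\eta^2(4LM)^2+C(1+K)\eta\\
&\le(1-\gamma\eta/3)M^2+C(1+K)\eta.
\end{align*}
This is less than $M^2$ if $C_0$ is large, which proves the claim for $\omega_k$.

The coefficients of \eqref{e:X} are Lipschitz, so $\E\sup_{t\le T}|X_t|^4<\infty$ for every $T$. On $[k\eta,(k+1)\eta]$, It\^o's formula gives
\[
\frac{\dif}{\dif t}\E|X_t|^4\le\E\Big[|X_t|^2\Big(-4\langle X_t,\nabla P(X_t)\rangle+6\delta d+6\eta L^2|X_t-X_{k^*\eta}|^2\Big)\Big].
\]
If $\|X_t\|_4$ reached $M$, then at the first such time the left derivative would be at most
\[
-3\gamma M^4+24\eta L^2M^4+C(1+K)M^2.
\]
This is negative for large $C_0$, a contradiction. The same argument, without the delay term, applies to $Y^j$, because $\|Z_j\|_4<M$. \qed

\subsection{Proof of Lemma \ref{l:gronwall}}
By \eqref{e:smooth},
\[
\|e_{k+1}\|_p\le\big(q^2\|e_k\|_p^2+4\alpha^2\eta^2\big)^{1/2}+\beta\eta.
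\]
The first claim follows by induction, using $S_{l+1}(q)=1+qS_l(q)$ and the inequality $((u+v)^2+w^2)^{1/2}\le(u^2+w^2)^{1/2}+v$ for $u,v,w\ge0$. In both special cases $S_l(q)$ and $S_l(q^2)$ are at most $C/\eta$. \qed

\subsection{Proof of Lemma \ref{l:lindeberg}}
By mollification we may assume that $h$ is smooth with bounded derivatives. Let $\phi(x)=\E h(x+\Gamma)$. In law, $\Gamma=\Gamma'+\tau G$ with $G\sim\mathcal N(0,I_d)$ independent of $\Gamma'$. Two integrations by parts in $G$ bound the third derivative of $\phi$ in a direction $v$:
\[
|\nabla_v^3\phi(x)|=\tau^{-2}\Big|\E\big[\nabla_vh(x+\Gamma'+\tau G)\,(\langle v,G\rangle^2-|v|^2)\big]\Big|\le2\tau^{-2}|v|^3.
\]
Let $H_k=\sum_{i<k}V_i+\sum_{i>k}V'_i$, and expand $\phi$ to second order at $H_k$. The first two moments of $V_k$ and $V'_k$ agree, and both are independent of $H_k$. Therefore
\[
|\E\phi(H_k+V_k)-\E\phi(H_k+V'_k)|\le\frac1{3\tau^2}\big(\E|V_k|^3+\E|V'_k|^3\big).
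\]
Sum over $k$. \qed

\subsection{Proof of Lemma \ref{l:contract}}
Let $Y$ and $Y'$ solve \eqref{e:Y} from $x\ne x'$, coupled by reflection \cite{LR}. That is, until they meet, $Y'$ is driven by $(I_d-2v_tv_t^{\rm T})\,\dif B_t$, where $v_t$ is the direction of $Y_t-Y'_t$, and afterwards $Y'=Y$. Before they meet, $D_t=|Y_t-Y'_t|$ satisfies
\[
\dif D_t=\mu_t\,\dif t+2\sqrt{\delta'}\,\langle v_t,\dif B_t\rangle,\qquad \mu_t=-\langle v_t,\nabla P(Y_t)-\nabla P(Y'_t)\rangle.
\]
Let $R=(2K/\gamma)^{1/2}$. We always have $\mu_t\le LD_t$, and Assumption \ref{a2} gives $\mu_t\le-\gamma D_t/2$ when $D_t>R$. Define a concave function $f$ by
\[
f(0)=0,\qquad f'(r)=\exp\Big\{-\frac{L+\gamma/2}{2\delta}\min\{r,R\}^2\Big\}.
\]
Then $c\le f'\le1$, so $cr\le f(r)\le r$. Moreover $\delta f''(r)=-(L+\gamma/2)rf'(r)$ for $r<R$, and $f''(r)=0$ for $r>R$. It\^o's formula applies to $f(D_t)$ because $f'$ is Lipschitz, and $D_t$ spends zero time at $R$ before the meeting \cite[Section 3.7]{KS}. As $2\delta'\ge\delta$, the drift of $f(D_t)$ satisfies, on either side of $R$,
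\[
\mu_tf'(D_t)+2\delta'f''(D_t)\le-\frac\gamma2D_tf'(D_t)\le-\frac{\gamma c}2f(D_t).
\]
Thus $e^{\gamma ct/2}f(D_t)$ is a nonnegative supermartingale, and
\[
|u_t(x)-u_t(x')|\le\E D_t\le c^{-1}\E f(D_t)\le c^{-1}e^{-\gamma ct/2}|x-x'|.
\]
This proves the lemma. \qed

\end{document}
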